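\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\jt}{\langle\tau\rangle}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[A Gaussian proof of sharp maximal bounds]{A Gaussian proof of the sharp bounds between the Hardy--Littlewood and spherical maximal functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dosidis and Grafakos on the multilinear maximal operators that join ball averages to spherical averages. A Laplace transform in the squared radius splits each average into a product of complex Gaussian averages. One estimate for these then gives the optimal exponents and the dimension-free constant together. No bound for a spherical or generalized spherical maximal function is assumed, even in the linear case.
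\end{abstract}
\maketitle

\section*{Introduction}

In dimensions $n\ge2$, the spherical maximal function
\[
S(f)(x)=\sup_{t>0}\int_{\mathbb S^{n-1}}|f(x-ty)|\,d\sigma(y)
\]
is bounded on $L^p(\R^n)$ exactly when $p>\frac n{n-1}$. This is due to Stein~\cite{S76} for $n\ge3$ and to Bourgain~\cite{B86} for $n=2$. Stein's argument passes through operators $S_\alpha$ in which the surface measure is replaced by the normalized density $(1-|y|^2)^{-\alpha}$ on the unit ball. The member $S_0$ of this family is the Hardy--Littlewood maximal function $M$. Bounds independent of $n$ were later derived from the spherical theorem by the method of rotations; see Stein and Str\"omberg~\cite{SS83}.

Throughout, $\mathbb B^k$ and $\mathbb S^{k-1}$ are the unit ball and the unit sphere of $\R^k$, and $\sigma$ is surface measure normalized to have mass one. We write $B(\cdot,\cdot)$ for the beta function and $p'$ for the exponent dual to $p$. The symbol $s_+^{-\alpha}$ means $s^{-\alpha}$ if $s>0$ and $0$ otherwise.

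The study of the bilinear version of $S$ began with Geba, Greenleaf, Iosevich, Palsson, and Sawyer~\cite{GGIPS}. Jeong and Lee~\cite{JL} found its optimal range by slicing the sphere, and Dosidis~\cite{D} treated any number of functions. The survey~\cite{Bo} describes further work. Dosidis and Grafakos~\cite{DG} introduced the following multilinear version of the whole family.

\begin{definition}
Let $f_1,\dots,f_m\in L^1_{loc}(\R^n)$ and $\kappa=mn/2$. For $0\le\alpha<1$ and $t>0$ set
\[
S^m_{\alpha,t}(f_1,\dots,f_m)(x)=c_\alpha\int_{\mathbb B^{mn}}\prod_{j=1}^mf_j(x-ty_j)\,\frac{dy}{(1-|y|^2)^{\alpha}},
\qquad c_\alpha=\frac{\Gamma(\kappa+1-\alpha)}{\pi^{\kappa}\,\Gamma(1-\alpha)} .
\]
The constant makes this an average. Let $S^m_{1,t}$ be the corresponding average over $\mathbb S^{mn-1}$ with respect to $\sigma$, which is defined for almost every $t$. For $0\le\alpha\le1$ put
\[
S^m_\alpha(f_1,\dots,f_m)(x)=\esssup_{t>0}S^m_{\alpha,t}(|f_1|,\dots,|f_m|)(x),
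\]
and write $M^m=S^m_0$ and $S^m=S^m_1$.
\end{definition}

When $\alpha<1$ the essential supremum equals the supremum, at every $x$. Indeed, for bounded $f_j$ the average is continuous in $(x,t)$, because translations and dilations act continuously on $L^1(\R^{mn})$. For general $f_j\ge0$ it is an increasing limit of such averages, so it is lower semicontinuous.

We give new proofs of the two theorems of~\cite{DG}. The second is the main one.

\begin{theorem}\label{t1}
Let $f_j\in L^1_{loc}(\R^n)$, $x\in\R^n$, and $0<\alpha<1$. Then, with infinite values allowed,
\begin{gather}
M^m(f_1,\dots,f_m)(x)\le S^m_\alpha(f_1,\dots,f_m)(x)\le S^m(f_1,\dots,f_m)(x),\label{order}\\
\lim_{\alpha\to1^-}S^m_\alpha(f_1,\dots,f_m)(x)=S^m(f_1,\dots,f_m)(x).\label{to1}
\end{gather}
If $S^m_{\alpha_0}(f_1,\dots,f_m)(x)$ is finite for some $\alpha_0\in(0,1)$, then also
\begin{equation}\label{to0}
\lim_{\alpha\to0^+}S^m_\alpha(f_1,\dots,f_m)(x)=M^m(f_1,\dots,f_m)(x).
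\end{equation}
\end{theorem}

\begin{theorem}\label{t2}
Suppose that $n\ge2$, $m\ge1$, $0\le\alpha<1$, $1<p_j\le\infty$, and $\frac1p=\sum_{j=1}^m\frac1{p_j}$. The inequality
\begin{equation}\label{main}
\|S^m_\alpha(f_1,\dots,f_m)\|_{L^p(\R^n)}\le C\prod_{j=1}^m\|f_j\|_{L^{p_j}(\R^n)}
\end{equation}
holds for some $C$ and all $f_j\in L^{p_j}(\R^n)$ precisely when $\frac n{mn-\alpha}<p\le\infty$. In that case one may take $C=C(m,\alpha,p_1,\dots,p_m)$, independent of $n$.
\end{theorem}

The proof in~\cite{DG} uses slicing to obtain $S^m_\alpha(f_1,\dots,f_m)\le S_\alpha(f_k)\prod_{j\ne k}M(f_j)$ and then relies on three substantial results. The linear case comes from Bessel function estimates and Rubio de Francia's maximal multiplier theorem~\cite{R}. The full range of exponents comes from multilinear Marcinkiewicz interpolation~\cite{GLLZ}. Independence of $n$ comes from the dimension-free spherical maximal theorem.

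Our proof uses neither slicing nor any of these results, and it is the same for all $m$ and $n$. In fact, the bounds for spherical averages in \cite{S76}, \cite{SS83}, \cite{JL}, and \cite{D}, apart from endpoint estimates, follow from it.

\begin{corollary}\label{c1}
Let $n\ge2$ and $mn\ge3$. If $1<p_j\le\infty$ and $p>\frac n{mn-1}$, then \eqref{main} also holds for $\alpha=1$, with $C$ independent of $n$.
\end{corollary}

We abbreviate $(f_1,\dots,f_m)$ to $[\vec f\,]$ and write $\jt=|1+i\tau|$ for real $\tau$. Complex powers are principal. For $\re z>0$ we define the Gaussian averages
\[
G_zf(x)=\Big(\frac z\pi\Big)^{n/2}\int_{\R^n}f(x-y)\,e^{-z|y|^2}\,dy,\qquad G_*f=\sup_{a>0}G_a|f| .
\]
Thus $G_z1=1$, and the Fourier multiplier of $G_z$ is $e^{-\pi^2|\xi|^2/z}$. Besides elementary Fourier and complex analysis, we use two classical facts.

\smallskip
\noindent\textbf{(A)} \emph{The maximal theorem for the heat semigroup} \cite[Chapter III]{S70}. For $1<s\le\infty$ one has $\|G_*f\|_{L^s}\le H_s\|f\|_{L^s}$, where $H_s$ depends only on $s$. (If constants may depend on $n$, the Hardy--Littlewood theorem is enough.)

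\smallskip
\noindent\textbf{(B)} \emph{The Riesz--Thorin theorem for mixed norms} \cite{BP}. Let $\Lambda$ be a finite set, $\mu$ a $\sigma$-finite measure, and $U$ a linear operator. Suppose that
\[
\Big\|\max_{a\in\Lambda}\|Uf(x,a,\cdot)\|_{L^q(\mu)}\Big\|_{L^s(dx)}\le C\|f\|_{L^s}
\]
holds at two points $(1/s,1/q)$ of $[0,1]^2$. Then it holds, with the same $C$, on the segment joining them.

\smallskip
Theorem~\ref{t1} follows from a classical beta integral, of the kind used in~\cite{S76}. Theorem~\ref{t2} rests on two observations. First, Laplace inversion bounds $S^m_{\alpha,t}[\vec f\,]$ by an integral of $\prod_j|G_zf_j|$ over a vertical line, where H\"older's inequality separates the functions. Second, the $L^2$ norm of a bounded holomorphic function on a vertical line decreases as the line moves to the right, and this controls the supremum over $t$.

Several ingredients have appeared before. Spheres were written as integrals of complex Gaussians by Magyar~\cite{M} and by Magyar, Stein, and Wainger~\cite{MSW}, in the discrete setting. Cook~\cite{C} factored discrete multilinear spherical averages in the variable dual to the squared radius; see also~\cite{AP}. Saddle-point contours lead to dimension-free discrete bounds in \cite{HNW} and \cite{JS}. Interpolating a square function estimate with an easy bound near $L^1$ is Stein's scheme~\cite{S76}, and Kwa\'snicki~\cite[\S2.8]{K} notes that (A) can replace the Hardy--Littlewood theorem in it. The contribution here is the auxiliary operator $N_q$ defined in \eqref{N}, with Propositions~\ref{p1} and~\ref{p2}. It keeps the integral over the line inside the supremum, so that no part of the range of exponents is lost.

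\section*{The proof of Theorem~\ref{t1}}

For fixed $x$ and $f_j\ge0$, we parametrize the averages by the squared radius and write $A_\alpha(u)=S^m_{\alpha,\sqrt u}[\vec f\,](x)$. When $\alpha<1$, a dilation gives
\begin{equation}\label{scaled}
u^{\kappa-\alpha}A_\alpha(u)=c_\alpha\int_{\R^{mn}}\prod_{j=1}^mf_j(x-y_j)\,(u-|y|^2)_+^{-\alpha}\,dy .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t1}]
We may assume $f_j\ge0$. For $0\le\alpha<\gamma\le1$ we have
\begin{equation}\label{beta}
A_\alpha(u)=\int_0^1A_\gamma(uv)\,\frac{v^{\kappa-\gamma}(1-v)^{\gamma-\alpha-1}}{B(\kappa+1-\gamma,\gamma-\alpha)}\,dv .
\end{equation}
For $\gamma=1$ this is integration in polar coordinates. For $\gamma<1$ it follows from \eqref{scaled}, Tonelli's theorem, and
\[
\int_0^u(w-|y|^2)_+^{-\gamma}(u-w)^{\gamma-\alpha-1}\,dw=B(1-\gamma,\gamma-\alpha)\,(u-|y|^2)_+^{-\alpha};
\]
the constant is checked by taking $f_j=1$. The weight in \eqref{beta} is a probability density. Hence $S^m_\alpha[\vec f\,](x)$ is nondecreasing in $\alpha\in[0,1]$, which proves \eqref{order}.

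In particular, the limit $L$ in \eqref{to1} exists and is at most $S^m[\vec f\,](x)$. Given $0<a<b$, let $I(v)=\int_{av}^{bv}A_1(u)\,\frac{du}u$. This function is nonnegative and continuous on $(0,1]$, since $A_1$ is locally integrable on $(0,\infty)$. By \eqref{beta} with $\gamma=1$,
\[
L\log\frac ba\ge\int_a^bA_\alpha(u)\,\frac{du}u=\int_0^1I(v)\,\frac{v^{\kappa-1}(1-v)^{-\alpha}}{B(\kappa,1-\alpha)}\,dv .
\]
The last density has mean $\kappa/(\kappa+1-\alpha)$, so it concentrates at $v=1$ as $\alpha\to1^-$. Therefore $I(1)\le L\log\frac ba$. Lebesgue's differentiation theorem now gives $A_1\le L$ almost everywhere, and \eqref{to1} follows.

Finally, for $0<\alpha<\alpha_0$, H\"older's inequality gives
\[
S^m_\alpha[\vec f\,](x)\le c_\alpha\big(c_0^{-1}M^m[\vec f\,](x)\big)^{1-\alpha/\alpha_0}\big(c_{\alpha_0}^{-1}S^m_{\alpha_0}[\vec f\,](x)\big)^{\alpha/\alpha_0}.
\]
Letting $\alpha\to0^+$ and using \eqref{order}, we obtain \eqref{to0}.
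\end{proof}

\section*{The proof of Theorem~\ref{t2}}

For a parameter $\beta>0$, consider the probability measure on $\R$
\[
d\rho(\tau)=\frac{\jt^{-1-\beta}\,d\tau}{Z(\beta)},\qquad
Z(\beta)=\int_\R\jt^{-1-\beta}\,d\tau=\frac{\sqrt\pi\,\Gamma(\frac\beta2)}{\Gamma(\frac{\beta+1}2)} .
\]
For $2\le q<\infty$ define the sublinear operator
\begin{equation}\label{N}
N_qf(x)=\sup_{a>0}\big\|\jt^{\frac nq-\frac n2}\,G_{a(1+i\tau)}f(x)\big\|_{L^q(d\rho(\tau))} .
\end{equation}
Note that $N_q1\le1$. If $f$ lies in some $L^s$, $1\le s\le\infty$, then by Fatou's lemma the norm in \eqref{N} is lower semicontinuous in $(x,a)$. So $N_qf$ is measurable, and the supremum may be restricted to rational $a$.

\begin{prop}\label{p1}
Let $0\le\alpha<1$ and $2\le q_j<\infty$, and suppose that $\delta=\sum_j1/q_j$ satisfies $\alpha/n<\delta\le1$. Put $\beta=n\delta-\alpha$ and $\nu=\kappa+1-\alpha$. For bounded $f_j\ge0$ we have
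\begin{equation}\label{pointwise}
S^m_\alpha[\vec f\,](x)\le K_{n,\alpha}\prod_{j=1}^mN_{q_j}f_j(x),\qquad K_{n,\alpha}=\frac{\Gamma(\nu)\,e^\nu\nu^{1-\nu}}{2\pi}\,Z(\beta),
\end{equation}
at every $x$ where the factors on the right are finite.
\end{prop}

\begin{proof}
For $\re z>0$,
\[
\int_0^\infty e^{-zu}(u-|y|^2)_+^{-\alpha}\,du=\Gamma(1-\alpha)\,z^{\alpha-1}\prod_{j=1}^me^{-z|y_j|^2}.
\]
Hence, by Fubini's theorem, the Laplace transform of \eqref{scaled} is
\[
\int_0^\infty e^{-zu}\,u^{\nu-1}A_\alpha(u)\,du=\Gamma(\nu)\,z^{-\nu}\prod_{j=1}^mG_zf_j(x).
\]
The function $A_\alpha$ is bounded and continuous on $(0,\infty)$. Fourier inversion along the line $z=a(1+i\tau)$ therefore gives, for all $a,u>0$,
\[
A_\alpha(u)\le\frac{\Gamma(\nu)\,e^{au}(au)^{1-\nu}}{2\pi}\int_\R\jt^{-\nu}\prod_{j=1}^m|G_{a(1+i\tau)}f_j(x)|\,d\tau .
\]
(If the integral diverges there is nothing to prove.) Choose $a=\nu/u$. Since $-\nu=-1-\beta+\sum_j(\frac n{q_j}-\frac n2)$, the right side equals
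\[
K_{n,\alpha}\int_\R\prod_{j=1}^m\Big(\jt^{\frac n{q_j}-\frac n2}\,|G_{a(1+i\tau)}f_j(x)|\Big)\,d\rho(\tau).
\]
As $\rho$ has mass one and $\delta\le1$, H\"older's inequality yields \eqref{pointwise}.
\end{proof}

\begin{prop}\label{p2}
If $2<q<\infty$ and $q'<s\le2$, then $\|N_qf\|_{L^s}\le C(q,s)\|f\|_{L^s}$, with a constant independent of $n$ and $\beta$.
\end{prop}

\begin{proof}
We first bound $N_2$ on $L^2$. Let $f$ be a Schwartz function, fix $x$, and set
\[
E(a)=\int_\R|G_{a(1+i\tau)}f(x)|^2\,d\rho(\tau),\qquad F(z)=z^{-(1+\beta)/2}\,G_zf(x).
\]
The function $F$ is holomorphic for $\re z>0$. It is bounded on each half-plane $\re z\ge b>0$, because $|G_zf(x)|\le\|\widehat f\,\|_{L^1}$. So for $a>b$ the function $F(a+i\,\cdot)$ is the convolution of $F(b+i\,\cdot)$ with a Poisson kernel. Consequently
\[
\int_\R|F(a+i\eta)|^2\,d\eta=Z(\beta)\,a^{-\beta}E(a)
\]
is nonincreasing in $a$. For $ae^{-1/\beta}\le b\le a$ it follows that
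\[
E(a)\le eE(b)\le2e\,G_*f(x)^2+2e\int_\R|G_{b(1+i\tau)}f(x)-G_bf(x)|^2\,d\rho(\tau).
\]
This interval has mass one for the measure $\beta\,db/b$. Averaging over it and taking the supremum in $a$, we get
\begin{equation}\label{square}
N_2f(x)^2\le2e\,G_*f(x)^2+2e\beta\int_\R\int_0^\infty|G_{b(1+i\tau)}f(x)-G_bf(x)|^2\,\frac{db}b\,d\rho(\tau).
\end{equation}

We integrate \eqref{square} in $x$, apply Plancherel's theorem, and substitute $\lambda=\pi^2|\xi|^2/b$. With $w=(1+i\tau)^{-1}$, the integral in $b$ becomes
\[
\int_0^\infty|e^{-\lambda w}-e^{-\lambda}|^2\,\frac{d\lambda}\lambda=\log\frac{|1+w|^2}{4\re w}=\log\Big(1+\frac{\tau^2}4\Big)\le2\log\jt .
\]
Here we expanded the square and used Frullani's formula $\int_0^\infty(e^{-\lambda u}-e^{-\lambda v})\frac{d\lambda}\lambda=\log v-\log u$, valid for $\re u,\re v>0$. Moreover,
\[
\beta\int_\R\log\jt\,d\rho(\tau)=-\frac{\beta Z'(\beta)}{Z(\beta)}\le1,
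\]
because $\beta Z(\beta)=2\sqrt\pi\,\Gamma(\frac\beta2+1)/\Gamma(\frac\beta2+\frac12)$ is increasing, by the convexity of $\log\Gamma$. Together with (A), this proves
\begin{equation}\label{L2}
\|N_2f\|_{L^2}^2\le2e\,(H_2^2+2)\,\|f\|_{L^2}^2 .
\end{equation}
Each map $f\mapsto G_zf(x)$ is continuous on $L^2$, so Fatou's lemma extends \eqref{L2} to all $f\in L^2$.

Now put $Uf(x,a,\tau)=\jt^{-n/2}G_{a(1+i\tau)}f(x)$ and $d\mu=\jt^n\,d\rho$. Directly from the definitions,
\[
N_qf(x)=\sup_{a>0}\|Uf(x,a,\cdot)\|_{L^q(\mu)}\qquad\text{and}\qquad|Uf(x,a,\tau)|\le G_*f(x).
\]
Thus, for any finite set $\Lambda\subset(0,\infty)$, the inequality in (B) holds at $(\frac12,\frac12)$ by \eqref{L2}, and at $(\frac1{s_0},0)$ for every $s_0>1$ by (A). Define $s_0$ by $\frac1s=\frac1q+(1-\frac2q)\frac1{s_0}$. The hypothesis $q'<s\le2$ gives $1<s_0\le2$, and $(\frac1s,\frac1q)$ lies on the segment joining these two points. Apply (B) and let $\Lambda$ increase to the positive rationals.
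\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
Fix $m$, $\alpha$, and $p_1,\dots,p_m$. The condition $p>\frac n{mn-\alpha}$ says that $\sum_j1/p_j'>\alpha/n$. Let $n_0$ be the least $n\ge2$ for which it holds. Then
\begin{equation}\label{room}
\sum_{j=1}^m\min\Big(\frac12,\frac1{p_j'}\Big)>\frac\alpha{n_0},
\end{equation}
since the sum either equals $\sum_j1/p_j'$ or is at least $\frac12>\frac\alpha{n_0}$. We can therefore fix finite $q_j>\max(2,p_j')$ such that $\delta=\sum_j1/q_j$ lies in $(\alpha/n_0,1]$. Proposition~\ref{p1} applies with these exponents in every dimension $n\ge n_0$.

By monotone convergence it suffices to prove \eqref{main} for bounded $f_j\ge0$. If $p_j<\infty$, set
\[
r_j=\max(1,p_j/2),\qquad h_j=\big(N_{q_j}(f_j^{r_j})\big)^{1/r_j}.
\]
If $p_j=\infty$, let $h_j$ be the constant $\|f_j\|_{L^\infty}$. In both cases $\|h_j\|_{L^{p_j}}\le C_j\|f_j\|_{L^{p_j}}$ with $C_j$ depending only on $p_j$ and $q_j$; in the first case this is Proposition~\ref{p2} with $s=\min(p_j,2)$.

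Fix a point $x$ where all $h_j$ are finite, and take numbers $\lambda_j>h_j(x)$. Let $g_j=1+(f_j/\lambda_j)^{r_j}$ if $p_j<\infty$, and $g_j=1$ otherwise. Then $f_j\le\lambda_jg_j$ almost everywhere and $N_{q_j}g_j(x)\le2$. By positivity and \eqref{pointwise},
\[
S^m_\alpha[\vec f\,](x)\le\lambda_1\cdots\lambda_m\,S^m_\alpha[\vec g\,](x)\le2^mK_{n,\alpha}\,\lambda_1\cdots\lambda_m .
\]
Letting $\lambda_j$ decrease to $h_j(x)$ and applying H\"older's inequality in $x$, we obtain
\begin{equation}\label{final}
\|S^m_\alpha[\vec f\,]\|_{L^p}\le2^mK_{n,\alpha}\prod_{j=1}^mC_j\|f_j\|_{L^{p_j}} .
\end{equation}
Only $K_{n,\alpha}$ depends on $n$. As $n\to\infty$, Stirling's formula gives
\begin{equation}\label{stirling}
K_{n,\alpha}\sim\frac{\sqrt{2\pi\nu}}{2\pi}\sqrt{\frac{2\pi}\beta}=\sqrt{\frac{mn/2+1-\alpha}{n\delta-\alpha}}\longrightarrow\sqrt{\frac m{2\delta}} .
\end{equation}
Hence $\sup_{n\ge n_0}K_{n,\alpha}<\infty$, and \eqref{main} holds with a constant independent of $n$.

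For necessity we test, as in~\cite{DG}, on $f_1=\dots=f_m=\chi_{\mathbb B^n}$. Let $|x|\ge1$ and $u=m(|x|+1)^2$. If $|x-y_j|<1$ for all $j$, then $0<u-|y|^2\le4m|x|$. So \eqref{scaled} gives
\[
S^m_\alpha[\vec f\,](x)\ge A_\alpha(u)\ge c_\alpha\,|\mathbb B^n|^m\,u^{\alpha-\kappa}\,(4m|x|)^{-\alpha}\ge c\,|x|^{\alpha-mn}
\]
with $c>0$ independent of $x$. The last function is not in $L^p(\{|x|\ge1\})$ when $p\le\frac n{mn-\alpha}$.
\end{proof}

\section*{The proof of Corollary~\ref{c1}}

\begin{proof}
Fix $m$ and the $p_j$, and let $n_0$ be the least dimension satisfying the hypotheses. Then \eqref{room} holds with $\alpha=1$. If all $p_j\le2$, this is the assumption on $p$. Otherwise the sum in \eqref{room} exceeds $\frac12$ when $m\ge2$, and it equals $\frac12$ when $m=1$, in which case $n_0\ge3$.

We may thus choose the $q_j$ with $1/n_0<\delta\le1$, and then \eqref{final} holds for all $\alpha<1$ and $n\ge n_0$ with the same constants $C_j$. As $\alpha\to1^-$, the number $K_{n,\alpha}$ tends to the value $K_{n,1}$ given by the same formula, which is finite since $n\delta>1$. By \eqref{to1} and Fatou's lemma, \eqref{final} holds for $\alpha=1$. The computation \eqref{stirling} shows that $K_{n,1}$ is bounded for $n\ge n_0$.
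\end{proof}

\end{document}
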